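\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Matrix Coefficients and Marshall's Criterion for Quantum Unique Ergodicity on $SL(2,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Marshall's theorem that quantum unique ergodicity for automorphic forms of fixed weight on a Bianchi manifold, tested against cusp forms and Eisenstein series, is equivalent to the decay of normalised triple product $L$ values. We find the asymptotic of the Archimedean factor in Ichino's formula by one integration by parts in the matrix coefficients. This gives the necessary upper and lower bounds together, and needs no explicit formula for a Whittaker function.
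\end{abstract}

\section{Introduction}

On a compact manifold of negative curvature, Laplace eigenfunctions of large eigenvalue are expected to spread evenly in both position and direction. This is the quantum unique ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS}. For Hecke eigenfunctions on arithmetic manifolds it has been studied by ergodic theory, as in the work of Lindenstrauss \cite{Li} and of Shem-Tov and Silberman \cite{SS}, and also through $L$ functions, beginning with Watson's triple product formula \cite{W}.

Marshall \cite{Ma} carried the second approach over to Bianchi manifolds and to forms of any fixed weight. He defined their microlocal lifts, following Silberman and Venkatesh \cite{SV}, and showed that equidistribution of these lifts amounts to a bound for central $L$ values. By Ichino's formula \cite{I}, the square of a period of the lift is an $L$ value times an integral
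\begin{equation}
\label{S}
\Ss_r(f,h,u) = \int_{PGL(2,\C)} \langle gf,f\rangle \, \overline{\langle gh,h\rangle} \, \langle gu,u\rangle \, dg.
\end{equation}
Here $f$ and $h$ lie in a principal series with large spectral parameter $r$, and $u$ lies in a fixed representation. The work consists in showing that $\Ss_r \ll r^{-2}$ for all the vectors that occur, and that $\Ss_r \gg r^{-2}$ for some of them.

Marshall converts $\Ss_r$ to a Whittaker integral by an identity of Michel and Venkatesh \cite{MV}. He then writes the Whittaker functions of each $K$-type as double sums of Bessel functions, integrates term by term, and uses Stirling's formula to locate the dominant term. The analogous calculation for $SL(2,\R)$ is done in \cite{BH} with hypergeometric functions. Nelson \cite{N1} has given a soft proof of the upper bound over every local field, which combines bounds for matrix coefficients, positivity, the same identity, and the Phragm\'en--Lindel\"of principle. It is far more uniform than what we prove, but it does not give the lower bound.

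We shall compute the limit of $r^2\Ss_r$ directly from (\ref{S}). The reason this is easy can be seen when $f=h$ is spherical. Its matrix coefficient is $\sin(rt)/(r\sinh t)$ and Haar measure has radial density $\sinh^2 t$, so $r^2 \Ss_r$ is the integral of $\sin^2(rt)$ against a fixed integrable function, and the Riemann--Lebesgue lemma applies. One integration by parts shows that every $K$-finite matrix coefficient has the same shape, up to an error which is removed by dominated convergence.

Several of the ingredients are known. Marshall remarks in \cite[\S 7]{Ma} that stationary phase in (\ref{S}) would give his upper bound, and our test vector for the lower bound is his. Integral formulas such as (\ref{coefficient}) below are classical in the theory of the Lorentz group; see \cite{Ru}. The limit we find is the classical variance of the geodesic flow, which appears for $SL(2,\R)$ in work on quantum variance \cite{SZ, N2}.

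We should say at the outset which test functions are allowed. The proof in \cite[\S 6]{Ma} tests equidistribution on constants, cusp forms and unitary Eisenstein series, and we prove the equivalence in this sense, for all weights and $K$-types. The passage between these and compactly supported test functions is attributed there to Weyl's criterion, without proof. Neither direction is formal, because Eisenstein series are unbounded. We prove that the $L$ value bounds imply convergence on compactly supported functions. We also prove that they follow from convergence on compactly supported functions together with one particular Eisenstein series. We do not prove that this one series can be omitted, and no argument for that is given in \cite{Ma}.

Sections \ref{notation} and \ref{results} contain the notation and the statements. Section \ref{tripleprod} recalls the period formulas, section \ref{archimedean} evaluates the limit and deduces the equivalence, and section \ref{weyl} treats compactly supported test functions.

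\section{Notation}
\label{notation}

As in \cite{Ma}, $F$ is an imaginary quadratic field of class number one and $\OO$ is its ring of integers. Put $G = PGL(2,\C) = SL(2,\C)/\{\pm 1\}$, $K = SU(2)/\{\pm1\}$, $\Gamma = PGL(2,\OO)$ and $X = \Gamma\backslash G$. We give $K$ and $X$ their invariant probability measures. Let
\[
n(x) = \begin{pmatrix} 1 & x \\ 0 & 1\end{pmatrix}, \quad
a(y) = \begin{pmatrix} y & 0 \\ 0 & 1\end{pmatrix}, \quad
m_\theta = \begin{pmatrix} e^{i\theta} & 0 \\ 0 & e^{-i\theta}\end{pmatrix}, \quad
w = \begin{pmatrix} 0 & -1 \\ 1 & 0\end{pmatrix},
\]
and write $a_t = a(e^t)$ and $M = \{m_\theta\}$. We normalise Haar measure on $G$ by
\begin{equation}
\label{haar}
\int_G \Phi(g)\,dg = 2\int_\R \int_K\int_K \Phi(\kappa'^{-1} a_t \kappa) \sinh^2 t \; d\kappa\, d\kappa'\, dt .
\end{equation}

For $k \in 2\Z$ and $r\in\C$, let $I_{k,r}$ be the representation of $G$ by right translation on functions satisfying
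\[
f(n(x) a_t m_\theta g) = e^{(1+ir)t} e^{ik\theta} f(g).
\]
We call $k$ its weight and $r$ its spectral parameter. Restriction to $K$ identifies its $K$-finite vectors with a space $\Hh_k \subset L^2(K)$ which is independent of $r$. Every nontrivial irreducible unitary representation of $G$ is either a principal series $I_{k,r}$ with $r$ real, carrying the inner product of $L^2(K)$, or a complementary series $I_{0,r}$ with $0<ir<1$, whose inner product is a positive multiple of that of $L^2(K)$ on each $K$-type.

All automorphic representations will be unitary and unramified at the finite places, and those of $GL_2$ will have trivial central character. $L$ functions are written without their Archimedean factors. The spectrum of $X$ consists of the constants and the following two kinds of automorphic form $\phi$, both of mean zero (see \cite{GJ}). Each is attached to a $K$-finite vector $u$ in a nontrivial irreducible unitary representation $I'$ of $G$.

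\begin{enumerate}
\item If $\pi'$ is cuspidal, $I'$ is its Archimedean factor and $\phi$ is the image of $u$ under an isometric embedding $I' \to L^2(X)$ associated to $\pi'$.

\item A Hecke character $\chi$ is determined by its Archimedean component, which is a character $\chi(y) = (y/|y|)^{k'/2}|y|^{ir'}$ of $\C^\times/\OO^\times$. We take $I' = I_{k',r'}$ and
\[
\phi(g) = E(u,\chi)(g) = L(1,\chi^2) \sum_{\gamma\in\Gamma_\infty\backslash\Gamma} u(\gamma g),
\]
defined by analytic continuation in $r'$ with $u \in \Hh_{k'}$ fixed. The factor $L(1,\chi^2)$ matters only at $\chi=1$, where the continued sum vanishes identically and the pole of $L(1,\chi^2)$ cancels this zero.
\end{enumerate}

We write $E_0 = E(1,1)$ for the spherical Eisenstein series at $\chi = 1$.

\section{Statement of Results}
\label{results}

Fix even integers $k$ and $m \ge |k|$. Let $\rho_m$ be the irreducible representation of $K$ of dimension $m+1$, with an orthonormal basis $v_j$ ($j = m, m-2,\ldots,-m$) such that $m_\theta v_j = e^{ij\theta}v_j$, and dual basis $v_j^*$. The functions
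\[
\psi_j(\kappa) = \langle \rho_m^*(\kappa) v_j^*, v_{-k}^*\rangle
\]
lie in $\Hh_k$, and $\psi_j(e)$ is $1$ if $j=-k$ and $0$ otherwise.

Let $\pi_n$ be cuspidal representations with Archimedean factors $I_{k,r_n}$, where $r_n\to\infty$, and let $R_n : I_{k,r_n}\to L^2(X)$ be the associated isometric embeddings. The automorphic section of $X\times_K\rho_m$ belonging to $\pi_n$ is $s_n = \sum_j R_n(\psi_j) v_j$, and Marshall's microlocal lift of $s_n$ is
\[
\nu_n = \sum_j \nu_{n,j}\, v_{-k}^*\otimes v_j, \qquad \nu_{n,j}(\phi) = \big( R_n^* (\phi \cdot R_n\psi_j)\big)(e),
\]
where $R_n^*$ is the adjoint of $R_n$. By a \emph{test function} we mean a $K$-finite function $\phi$ on $X$ which is either smooth and compactly supported, or \emph{automorphic}, that is, constant or of one of the two kinds above. Cusp forms decay rapidly, so $\nu_{n,j}(\phi)$ is defined for every test function.

\begin{conj}[Marshall]
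\label{QUE}
The lifts $\nu_n$ tend to $v_{-k}^*\otimes v_{-k}\,dx$. That is, for every test function $\phi$,
\begin{equation}
\label{limit}
\lim_{n\to\infty} \nu_{n,j}(\phi) = \psi_j(e)\int_X \phi\, dx \qquad \text{for all } j.
\end{equation}
\end{conj}

The following is \cite[Theorem 3]{Ma}.

\begin{theorem}
\label{main}
Conjecture \ref{QUE} holds for the sequence $\{s_n\}$ if and only if
\begin{align}
\label{decaypi}
\frac{L(1/2,\pi_n\otimes\pi_n\otimes\pi')}{L(1,\Sym^2\pi_n)^2} &= o(r_n^2) \\
\label{decaychi}
\text{and}\qquad \frac{L(1/2,\pi_n\otimes\pi_n\otimes\chi)}{L(1,\Sym^2\pi_n)} &= o(r_n)
\end{align}
for every cuspidal $\pi'$ and every Hecke character $\chi$, unramified at the finite places.
\end{theorem}

One may equally allow $\pi' = \chi\boxplus\chi^{-1}$, as (\ref{decaypi}) is then the squared modulus of (\ref{decaychi}). We shall deduce the theorem from the following local statement.

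\begin{prop}
\label{local}
Let $I'$ be a nontrivial irreducible unitary representation of $G$.
\begin{enumerate}
\item For $K$-finite $u \in I'$, the integral $V(u) = \int_\R \langle a_t u,u\rangle\,dt$ converges absolutely.

\item If $f,h\in\Hh_k$ are regarded as vectors in $I_{k,r}$ with $r$ real, and $u \in I'$ is $K$-finite, then
\[
\lim_{r\to\infty} r^2\Ss_r(f,h,u) = V(U), \qquad\text{where}\quad U = \int_K f(\kappa)\overline{h(\kappa)}\,\kappa u\,d\kappa .
\]

\item There is a $K$-finite, $M$-invariant $u\in I'$ with $V(u)>0$. If $I'$ has weight $0$, we may take $u=1$.
\end{enumerate}
\end{prop}

\section{Triple Product Integrals}
\label{tripleprod}

Let $\Hh_k^N$ be the sum of the $K$-types $\rho_l \subset \Hh_k$ with $l\le N$, and let $\delta_N\in\Hh_k^N$ be the vector such that $\langle f,\delta_N\rangle = f(e)$ for all $f\in\Hh_k^N$. If the $K$-types $\rho_l$ of a test function $\phi$ satisfy $l \le N-m$, then $R_n^*(\phi\cdot R_n\psi_j)$ lies in $\Hh_k^N$. Hence
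\begin{equation}
\label{truncate}
\nu_{n,j}(\phi) = \int_X \phi\; R_n\psi_j\; \overline{R_n\delta_N}\,dx,
\end{equation}
with $N$ independent of $n$.

Now let $\phi$ be the automorphic form attached to $u \in I'$ and to $\pi'$ or $\chi$. Let $\Ll_n$ denote the left side of (\ref{decaypi}) in the first case, and the squared modulus of the left side of (\ref{decaychi}) in the second. In this section we recall why, for all $f,h \in \Hh_k$,
\begin{equation}
\label{period}
\left|\int_X \phi\; R_nf\;\overline{R_nh}\,dx\right|^2 = C\,\Ll_n\,\Ss_{r_n}(f,h,u),
\end{equation}
where $C\ne0$ depends only on $F$ and on $\pi'$ or $\chi$.

\subsection{Cusp Forms}

In our unramified setting, Ichino's formula \cite[Theorem 1.1]{I} says the following. If $\phi_1, \phi_2, \phi_3$ are the forms attached to $K$-finite vectors $u_1,u_2,u_3$ and cuspidal representations $\sigma_1,\sigma_2,\sigma_3$, then
\[
\left|\int_X\phi_1\phi_2\phi_3\,dx\right|^2 = C_F\,\frac{L(1/2,\sigma_1\otimes\sigma_2\otimes\sigma_3)}{\prod_i L(1,\Sym^2\sigma_i)}\int_G\prod_i\langle gu_i,u_i\rangle\,dg,
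\]
where $C_F>0$ depends only on $F$. As $\pi_n$ is self-dual, $\overline{R_nh}$ again belongs to $\pi_n$, and its matrix coefficient is $\overline{\langle gh,h\rangle}$. This gives (\ref{period}).

\subsection{Eisenstein Series}

Put $e(x) = \exp(2\pi i(x+\bar x))$ and $d^\times y = |y|^{-2}dy$, where $dy$ is Lebesgue measure on $\C$. For real $r$, the smooth vectors of $I_{k,r}$ have a Whittaker model $f\mapsto W_f$ \cite{JL}, in which
\[
W_f(n(x)g) = e(x)W_f(g), \qquad \langle f,h\rangle = \int_{\C^\times}W_f(a(y))\overline{W_h(a(y))}\,d^\times y .
\]
The function $W_f(a(y)\kappa)$ is $O(|y|^{3/4})$ as $y \to 0$ and decays rapidly as $y \to \infty$, uniformly in $\kappa \in K$. We use these bounds only for convergence, so their dependence on $r$ is irrelevant. Set
\[
Q(y,\kappa) = W_f(a(y)\kappa)\overline{W_h(a(y)\kappa)}, \qquad
\Tt = \int_K\int_{\C^\times} Q(y,\kappa)\,u(\kappa)\,\chi(y)|y|^{-1}\,d^\times y\,d\kappa .
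\]
With $r = r_n$, the Rankin--Selberg unfolding formula (see \cite[\S4.4]{MV}) reads
\[
\int_X E(u,\chi)\,R_nf\;\overline{R_nh}\,dx = c\,\frac{L(1/2,\pi_n\otimes\pi_n\otimes\chi)}{L(1,\Sym^2\pi_n)}\,\Tt,
\]
where $|c|>0$ depends only on $F$. It holds at $\chi=1$ by continuity. Formula (\ref{period}) now follows from the next lemma, which is a case of \cite[Lemma 3.4.2]{MV}. We include a proof for completeness and claim no novelty for it; compare \cite[\S 5]{Hs}.

\begin{lemma}
\label{MV}
For $r$ real and $u \in I_{k',r'}$ as above, $\Ss_r(f,h,u)$ is an absolute positive constant times $|\Tt|^2$.
\end{lemma}

\begin{proof}
Write $\doteq$ for equality up to such a constant. Insert $\langle gu,u\rangle = \int_K u(\kappa' g)\overline{u(\kappa')}\,d\kappa'$ in (\ref{S}). The resulting integral converges absolutely. Indeed, on $Ka_tK$ each of $\langle gf,f\rangle$, $\langle gh,h\rangle$ and $\int_K|u(\kappa' g)|\,d\kappa'$ is bounded by a multiple of the spherical function $t/\sinh t$ of $I_{0,0}$, whose cube is integrable by (\ref{haar}). Putting $\kappa' g = n(x)a(y)\kappa$, so that $dg \doteq |y|^{-2}dx\,d^\times y\,d\kappa$, we get
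\[
\Ss_r \doteq \int_K\int_K\int_{\C^\times} u(\kappa)\overline{u(\kappa')}\,\chi(y)|y|^{-1} J \,d^\times y\,d\kappa\,d\kappa',
\]
\[
J = \int_\C \langle n(x)a(y)\kappa f,\kappa' f\rangle\,\overline{\langle n(x)a(y)\kappa h,\kappa' h\rangle}\,dx .
\]
The first factor in $J$ is
\[
\int_\C e(xz)\,W_f(a(zy)\kappa)\overline{W_f(a(z)\kappa')}\,|z|^{-2}\,dz,
\]
the Fourier transform of a function in $L^1\cap L^2(\C)$, and likewise for $h$. Parseval's identity gives
\[
J \doteq \int_{\C^\times} Q(zy,\kappa)\,\overline{Q(z,\kappa')}\,|z|^{-2}\,d^\times z .
\]
On replacing $y$ by $y/z$, the expression for $\Ss_r$ becomes the product of the absolutely convergent integrals $\Tt$ and $\overline{\Tt}$.
\end{proof}

\section{The Archimedean Integral}
\label{archimedean}

\subsection{Matrix Coefficients}

The rotations
\[
\kappa_s = \frac{1}{\sqrt{2\cosh s}}\begin{pmatrix} e^{-s/2} & -e^{s/2}\\ e^{s/2} & e^{-s/2}\end{pmatrix}, \qquad s\in\R,
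\]
trace out a path of finite length in $K$, from $e$ at $s=-\infty$ to $w$ at $s=+\infty$. If $(c,d)$ is the bottom row of a Haar random element of $SU(2)$, then $|c|^2$ is uniform on $[0,1]$. For $\kappa_s$ we have $|c|^2 = (1+\tanh s)/2$. Therefore, in the coordinates $m_{\theta'}\kappa_sm_\theta$, Haar measure on $K$ is uniform in $\theta$ and $\theta'$ and is $ds/(2\cosh^2s)$ in $s$. Comparing bottom rows in $SL(2,\C)$ shows that
\[
\kappa_sa_t = n(x)\,a_v\,\kappa_{s+t} \quad\text{for some } x, \qquad\text{where}\quad v = \log\frac{\cosh s}{\cosh(s+t)} .
\]
For $t\neq0$ the variable $v$ runs monotonically from $t$ to $-t$ as $s$ runs from $-\infty$ to $\infty$, with
\[
\frac{dv}{ds} = -\frac{\sinh t}{\cosh s\,\cosh(s+t)} .
\]

Let $f,f'\in\Hh_k$, and put
\[
B(s) = \frac1{2\pi}\int_0^{2\pi} f(\kappa_{s+t}m_\theta)\,\overline{f'(\kappa_sm_\theta)}\,d\theta .
\]
As $a_t$ commutes with $M$, we find that in $I_{k,r}$, for any complex $r$ and $t \ne 0$,
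\begin{equation}
\label{coefficient}
\langle a_tf,f'\rangle_{L^2(K)} = \frac12\int_\R\frac{B(s)\,ds}{\cosh(s+t)^{1+ir}\cosh(s)^{1-ir}} = \frac1{2\sinh t}\int_{-t}^te^{irv}B\,dv .
\end{equation}

\begin{lemma}
\label{parts}
For real $r$ and $t \ne 0$ we have
\[
2ir\sinh t\;\langle a_tf,f'\rangle = e^{irt}f(e)\overline{f'(e)} - e^{-irt}f(w)\overline{f'(w)} + \epsilon_r(t),
\]
where $\epsilon_r(t)\ll\|f\|_{C^1(K)}\|f'\|_{C^1(K)}$ uniformly in $r$ and $t$, and $\epsilon_r(t)\to0$ as $r\to\infty$ for each $t$.
\end{lemma}

\begin{proof}
Integrate by parts in the last integral of (\ref{coefficient}). The function $f\overline{f'}$ is left $M$-invariant and $w$ normalises $M$, so the values of $B$ at $v=t$ and $v=-t$ are $f(e)\overline{f'(e)}$ and $f(w)\overline{f'(w)}$. The remainder is
\[
\epsilon_r(t) = -\int_{-t}^te^{irv}\,\frac{dB}{dv}\,dv .
\]
The $L^1$ norm of $dB/dv$ is the total variation of $B$. This is $\ll\|f\|_{C^1}\|f'\|_{C^1}$ uniformly in $t$, because the paths $s \mapsto \kappa_s$ and $s \mapsto \kappa_{s+t}$ have the same finite length. The bound follows, and the limit is the Riemann--Lebesgue lemma.
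\end{proof}

\subsection{The Limit in the Eigenvalue Aspect}

We now prove proposition \ref{local}. Write $I' = I_{k',r'}$, so that $\beta = |\mathrm{Im}\, r'|<1$.

\medskip
(1) Every $K$-finite matrix coefficient of $I'$ is of the form (\ref{coefficient}), including in the complementary series, where we need only rescale the $K$-types of the second vector. As the $K$-orbit of $u$ spans a finite dimensional space, we obtain
\begin{equation}
\label{decay}
\langle a_t\kappa u,\kappa'u\rangle \ll \frac{t\,e^{\beta|t|}}{\sinh t}
\end{equation}
uniformly in $\kappa,\kappa'\in K$. The right side is integrable on $\R$.

\medskip
(2) Put $b_f = 2ir\sinh t\,\langle a_t\kappa f,\kappa'f\rangle$, and define $b_h$ in the same way. By (\ref{haar}),
\[
r^2\Ss_r(f,h,u) = \frac12\int_\R\int_K\int_K b_f\,\overline{b_h}\;\langle a_t\kappa u,\kappa'u\rangle\,d\kappa\,d\kappa'\,dt .
\]
Lemma \ref{parts} gives
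\[
b_f = e^{irt}f(\kappa)\overline{f(\kappa')} - e^{-irt}f(w\kappa)\overline{f(w\kappa')} + o(1),
\]
where the error is uniformly bounded and tends to $0$ pointwise, and similarly for $b_h$. By (\ref{decay}) and dominated convergence, the errors contribute nothing in the limit. The two cross terms in $b_f\overline{b_h}$ are $e^{\pm2irt}$ times bounded functions independent of $r$, and they contribute nothing by the Riemann--Lebesgue lemma. With $p=f\overline h$, we are left with
\[
\frac12\int_\R\int_K\int_K\left[p(\kappa)\overline{p(\kappa')}+p(w\kappa)\overline{p(w\kappa')}\right]\langle a_t\kappa u,\kappa'u\rangle\,d\kappa\,d\kappa'\,dt = \frac{V(U)+V(w^{-1}U)}2 .
\]
This equals $V(U)$, since $wa_tw^{-1}=a_{-t}$.

\medskip
(3) In the complementary series take $u=1$. Then $ir'$ is real and (\ref{coefficient}) is positive, so $V(u)>0$. If $r'$ is real, define $u$ on the element of $K$ with bottom row $(c,d)$ to be $(\overline{cd})^{k'/2}$ if $k'\ge0$ and $(cd)^{-k'/2}$ if $k'<0$. This is an $M$-invariant vector in $\Hh_{k'}$, and $u(\kappa_s) = (2\cosh s)^{-|k'|/2}$. For $f=f'=u$ we have $B(s) = u(\kappa_{s+t})\overline{u(\kappa_s)}$, so integrating the middle expression of (\ref{coefficient}) over $t$ gives
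\[
V(u) = 2^{-1-|k'|}\left|\int_\R(\cosh s)^{-z}\,ds\right|^2, \qquad z = 1+|k'|/2+ir' .
\]
The integral is the beta integral $\sqrt\pi\,\Gamma(\frac z2)/\Gamma(\frac{z+1}2)$, which is nonzero. \qed

\subsection{Proof of Theorem \ref{main}}
\label{proof}

For $\phi=1$ we have $\nu_{n,j}(1) = \psi_j(e)$, so (\ref{limit}) always holds. Let $\phi$ be attached to $u\in I'$ and to $\pi'$ or $\chi$, and choose $N$ as in (\ref{truncate}). We apply proposition \ref{local} with $f=\psi_j$ and $h=\delta_N$. Let $P$ be the projection of $I'$ onto its $M$-invariant vectors. As $\psi_j\overline{\delta_N}$ is left $M$-invariant, we have $U=PU$. The coordinates of $\kappa\mapsto\psi_j(\kappa)P\kappa u$ lie in $\Hh_k^N$, and so
\[
U = \int_K \psi_j(\kappa)\,P\kappa u\;\overline{\delta_N(\kappa)}\,d\kappa = \psi_j(e)\,Pu .
\]
Combining this with (\ref{truncate}) and (\ref{period}), we obtain
\begin{equation}
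\label{final}
|\nu_{n,j}(\phi)|^2 = C\,\frac{\Ll_n}{r_n^2}\,\Big(|\psi_j(e)|^2\,V(Pu)+o(1)\Big).
\end{equation}

If $\Ll_n=o(r_n^2)$, then (\ref{final}) tends to $0$ for all $j$ and $u$. Conversely, if (\ref{final}) tends to $0$ for $j=-k$ and the vector $u$ of proposition \ref{local}(3), then $\Ll_n=o(r_n^2)$. Thus, for each $\pi'$ or $\chi$ separately, the bound (\ref{decaypi}) or (\ref{decaychi}) is equivalent to (\ref{limit}) for the forms attached to it.

This proves the theorem for automorphic test functions, which are the ones treated in \cite{Ma}. Proposition \ref{weylprop} below shows that (\ref{decaypi}) and (\ref{decaychi}) then give (\ref{limit}) for compactly supported test functions as well, and this completes the proof. \qed

\section{Weyl's Criterion}
\label{weyl}

To integrate (\ref{limit}) over the continuous spectrum we need a bound which is uniform in $n$ and locally uniform in $\chi$. We obtain it from the fact that $E_0$ is positive high in the cusp. Note that by section \ref{proof} and the last assertion of proposition \ref{local}, (\ref{limit}) for $\phi=E_0$ is equivalent to (\ref{decaychi}) for $\chi=1$.

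\begin{prop}
\label{weylprop}
Suppose that (\ref{limit}) holds for $E_0$. Then it holds for all compactly supported test functions if and only if it holds for all automorphic ones.
\end{prop}

\begin{proof}
Let $H$ be the height function on $X$, whose value at a point is the largest $|y|$ among its representatives $n(x)a(y)\kappa$. It is bounded away from $0$, and $H_1 = H\log(2+H)$ is integrable. We use two standard consequences of the Fourier expansion of Eisenstein series \cite{GJ}. First, $E(u,\chi)\ll H_1$ locally uniformly in $\chi$, and $E(u,\chi)\ll H$ for each $\chi\ne1$. Second, $E_0$ is real and
\[
E_0 = c_0H\log H+O(H), \qquad c_0>0 .
\]
The latter comes from letting $r' \to 0$ in the constant term $\zeta_F(1+ir')(H^{1+ir'}+c(r')H^{1-ir'})$, in which $c(0)=-1$.

It follows that $H_1\ll E_0+C_0$ for some constant $C_0$. For $f\in\Hh_k$, formula (\ref{period}), proposition \ref{local}(2), and (\ref{decaychi}) for $\chi=1$ show that $\int_XE_0|R_nf|^2\to0$. Hence $\int_XH_1|R_nf|^2$ is bounded in $n$. By (\ref{truncate}) and Cauchy--Schwarz, we therefore have
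\begin{equation}
\label{uniform}
|\nu_{n,j}(\phi)| + \left| \int_X \phi \, dx \right| \ll \|\phi\|_* := \sup_X\,|\phi|/H_1,
\end{equation}
uniformly in $n$ and in functions $\phi$ whose $K$-types lie in a fixed finite set. Among such functions, (\ref{limit}) is thus preserved by limits in the norm $\|\cdot\|_*$.

Suppose that (\ref{limit}) holds for automorphic test functions, and let $\phi$ be compactly supported. Let $\phi_T$ be the part of its spectral expansion coming from the constants and the spectral parameters $|r'|\le T$. This is a finite sum of a constant, cusp forms, and integrals $\int_{-T}^T\alpha(r')E(u,\chi)\,dr'$ with $\alpha$ bounded. It satisfies (\ref{limit}), by (\ref{uniform}) and dominated convergence in $r'$. Spectral projections commute with $G$, so $D\phi_T\to D\phi$ in $L^2(X)$ for every $D$ in the enveloping algebra. A unit ball in $G$ above a point of height $H$ maps to $X$ with multiplicity $O(H^2)$, so the Sobolev inequality on that ball gives
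\[
|\phi-\phi_T| \ll H\sum_{D}\|D\phi-D\phi_T\|_2,
\]
where $D$ runs over a basis of the operators of order at most $4$. Hence $\|\phi-\phi_T\|_*\to0$, and $\phi$ satisfies (\ref{limit}).

Conversely, cusp forms and the series $E(u,\chi)$ with $\chi\ne1$ are $O(H)$. Multiplying by smooth $K$-invariant cutoffs exhibits them as limits in $\|\cdot\|_*$ of compactly supported test functions. The remaining series $E(u,1)$ satisfy (\ref{limit}) by our hypothesis and (\ref{final}).
\end{proof}

If (\ref{limit}) is assumed only for compactly supported test functions, then (\ref{decaypi}) still follows for every cuspidal $\pi'$. This is because cusp forms vanish at infinity and the densities in (\ref{truncate}) are bounded in $L^1(X)$. Proposition \ref{weylprop} then reduces (\ref{decaychi}) for all $\chi$ to the single test function $E_0$, which is the Eisenstein series referred to in the introduction.

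\end{document}
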